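\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Singular geodesics of the Dirichlet metric]{Geodesics of the Dirichlet metric on the space of K\"ahler metrics can develop cone singularities}
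\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the two-point problem for geodesics of the Dirichlet metric on a K\"ahler class. Calamai and Zheng conjectured that these geodesics are more regular than the $C^{1,1}$ geodesics of the Mabuchi metric. We disprove this. On ruled surfaces we construct a geodesic whose end points are smooth K\"ahler metrics and which has a cone singularity along a curve at every intermediate time. The cone angle can be arbitrarily small, and no geodesic with bounded Laplacian has the same end points. It follows that the Dirichlet metric fails to be geodesically convex in every complex dimension $n\ge2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M,\om)$ be a compact K\"ahler manifold of complex dimension $n$, and let $\mathcal H$ be the space of K\"ahler metrics cohomologous to $\om$. A tangent vector to $\mathcal H$ is a function $\psi$ of mean zero. The $L^2$ norms of $\psi$, of $\nabla\psi$ and of $\Delta\psi$ define the \emph{Mabuchi}, the \emph{Dirichlet} and the \emph{Calabi} metric. For each of them the basic global question is whether two points of $\mathcal H$ are joined by a geodesic, and how regular it is.

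For the Mabuchi metric this question is the starting point of Donaldson's program \cite{Don}. Chen \cite{Chen} proved that there is always a weak geodesic with bounded Laplacian, and Chu, Tosatti and Weinkove \cite{CTW} proved that it is $C^{1,1}$. Lempert and Vivas \cite{LV} and Darvas and Lempert \cite{DL} showed that it need not be smooth. For the Calabi metric, Calamai \cite{Cal} proved that any two points are joined by an explicit smooth geodesic.

The Dirichlet metric was studied in \cite{Cal,CZ}. The gradient flow of the $K$-energy for this metric is the pseudo-Calabi flow \cite{ChZ}, whose long time existence has just been established by Chen, Cheng and Xu and by Tian and Zheng (see \cite{TZ}). The geodesic equation is $2\Delta\Phi_{tt}+(\Delta\Phi_t)^2=|\ddb\Phi_t|^2$, where $\om(t)=\om_0+\ddb\Phi(t)$. Equivalently,
\begin{equation}\label{geo}
2\,\om_{tt}\wedge\om^{n-1}+(n-1)\,\om_t^2\wedge\om^{n-2}=0 .
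\end{equation}
For $n=1$ the geodesics are straight segments. In every dimension, Calamai, Petrecca and Zheng \cite{CPZ} solved the initial value problem for short time and deduced that nearby metrics are joined by geodesics. Calamai and Zheng \cite[Introduction]{CZ} conjectured that Dirichlet geodesics, if they exist, have a regularity between that of Chen's geodesics and that of Calabi's; in particular, better than $C^{1,1}$.

We prove that they can be far less regular than Chen's geodesics. Let $E$ be an elliptic curve and $\mathcal L$ a positive line bundle on it. Let $X$ be the ruled surface obtained by adding a section at infinity to the total space of $\mathcal L^{-1}$. We denote the zero section by $D$, and by $|\zeta|$ a Hermitian norm of constant curvature on the fibres.

\begin{thm}\label{main}
If $\deg\mathcal L$ is large enough, there are smooth cohomologous K\"ahler metrics $\om_0,\om_1$ on $X$ and a path $\om(t)=\om_0+\ddb\Phi(t)$ joining them, with $\Phi$ continuous on $[0,1]\times X$, such that the following hold.
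\begin{enumerate}
\item Outside any neighbourhood of $D$, the forms $\om(t)$ are uniformly equivalent to $\om_0$, the velocity $\om_t$ is bounded, and \eqref{geo} holds.
\item There is $\alpha>0$, comparable to $1/\deg\mathcal L$, such that near $D$ the form $\om(t)$ is uniformly equivalent to $\om_0+t(1-t)\,\ddb|\zeta|^{2\alpha}$, and
\[
\Phi=\Phi|_D+c\,|\zeta|^{2\alpha}+O(|\zeta|^{3\alpha}),
\]
where $c$ is a positive function on $(0,1)\times D$.
\item No geodesic with bounded Laplacian (cf.\ Definition \ref{bdd}) joins $\om_0$ to $\om_1$.
\end{enumerate}
\end{thm}

Thus $\om(t)$ has cone angle $2\pi\alpha$ along $D$ for $0<t<1$. Its potential is not Lipschitz, and no H\"older exponent works for all surfaces.

\begin{thm}\label{alln}
For every $n\ge2$ there is a projective manifold of dimension $n$ with two cohomologous K\"ahler metrics that are not joined by any smooth geodesic of the Dirichlet metric.
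\end{thm}

In particular the exponential map need not be onto, and the energy need not have a smooth minimizer among paths with given end points.

The mechanism differs from that of \cite{LV,DL}, which rests on a fixed point of a symmetry. Along a curve $D$, equation \eqref{geo} is a linear Sturm--Liouville equation in $t$ for the normal component of the metric, with coefficients given by $\om(t)|_D$. If $\om(t)|_D$ oscillates at the right speed, the first Dirichlet eigenvalue of this equation vanishes at every point of $D$. The normal component can then be infinite for $0<t<1$ and finite at $t=0,1$. The closest phenomenon we know of is the appearance of cone singularities in limits of the $J$-flow, found by Fang and Lai \cite{FL}. There the cause is a numerical condition on two K\"ahler classes, while here there is only one class.

In Section 3 we reduce the equation by symmetry and prove two uniqueness statements. In Section 4 we construct singular solutions near $D$, for an open set of boundary values. In Section 5 we choose the end points so that one of these solutions extends to $X$.

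\section{Notations and definitions}
On a surface, \eqref{geo} reads $(\om^2)_{tt}=\om_t^2$. Since it contains the square of $\om_t$, we use the following class.

\begin{defn}\label{bdd}
A \emph{geodesic with bounded Laplacian} on a compact K\"ahler surface $M$ is a path $\om(t)=\om_0+\ddb\Phi(t)$ of forms with uniformly bounded coefficients, such that $\om_t\in L^2([0,1]\times M)$, at almost every point of $M$ the form $\om(t)$ is positive definite for all $t$, and $(\om^2)_{tt}=\om_t^2$ as distributions.
\end{defn}

For functions of $t\in[0,1]$ we put $\rho=t(1-t)$, $V=H^1_0$, $W=H^2\cap V$, and $|f|^2=\int f_t^2\,dt$ for $f\in V$. The $L^2$ pairing is $(\cdot,\cdot)$. We define the symmetric expressions
\[
\{f,g\}=f_tg_t-(fg)_{tt},\qquad \tri{f,g,h}=\int_0^1(f_tg_th+f_tgh_t+fg_th_t)\,dt .
\]
The bracket maps $H^1\times H^1$ to $H^{-1}$ and $H^2\times H^2$ to $L^2$. We have $(\{f,g\},h)=\tri{f,g,h}$ if $h\in V$, or if $f,g\in W$. For $f>0$,
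\begin{equation}\label{32}
\{f,f\}=-\tfrac43f^{1/2}(f^{3/2})_{tt}.
\end{equation}

Our functions also depend on $x\in\T=\R/2\pi\mathbb Z$. Each Banach space that we use is invariant under translations in $x$. We grade its $x$-smooth elements by $\|u\|_j=\sum_{i\le j}\|\p_x^iu\|$, and convolution in $x$ provides smoothing operators. Only derivatives in $x$ will be lost in our estimates. A map $\cF$ and a family of linear maps $R(u)$ are \emph{tame} if, for some $r$ and all $j$,
\[
\|\cF(u)\|_j\le C_j(1+\|u\|_{j+r}),\qquad \|R(u)f\|_j\le C_j(\|f\|_{j+r}+\|u\|_{j+r}\|f\|_r),
\]
and similarly for bilinear maps. We use the Nash--Moser theorem in the following form.

\begin{thm}[see \cite{SR}]\label{NM}
Let $\cF$ be a $C^2$ map between such graded spaces. Suppose that $\cF$, $\cF'$, $\cF''$ and a right inverse of $\cF'$ are tame on $\{\|u\|_r<\nu\}$. If $\|\cF(0)\|_{2r}$ is small enough, depending only on $r$, $\nu$ and the constants $C_j$, then $\cF$ has a zero in this set.
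\end{thm}

The notation $u=O(e)$ means that $u/e$ is bounded together with each of its $x$-derivatives, with tame dependence on the data. Unless we say otherwise, the norm in $t$ is that of $H^2$ for potentials and their derivatives, and that of $L^2$ for brackets. Smallness coming from the radius of a neighbourhood refers to a fixed finite number of derivatives. Tameness follows throughout from the Leibniz rule and interpolation, except in Lemma \ref{comm}, where commuting with $\p_x$ needs an argument.

\section{The geodesic equation}
\subsection{A pointwise identity}
\begin{lem}\label{ident}
Let $g(t)$ be an $H^1$ path of positive Hermitian $2\times2$ matrices. Put $F=\det g$ and $G=Fg^{-1}$, and suppose $F_{tt}=\det g_t$. If $\xi=gv$ is an $H^1$ path in $\mathbb C^2$ vanishing at $t=0,1$, then
\begin{equation}\label{q}
q_g(\xi):=\int_0^1\big(\xi_t^*G\xi_t+2\,\mathrm{Re}\,\xi_t^*G_t\xi\big)dt=\int_0^1F\,v_t^*gv_t\,dt .
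\end{equation}
Moreover $(\sqrt F)_{tt}=-\frac14\tr\big((g^{-1}g_t)^2\big)\sqrt F$.
\end{lem}
\begin{proof}
We have $G_tg=F_t-Gg_t$, and $g_tGg_t=F_tg_t-(\det g_t)g$ by the Cayley--Hamilton theorem. Hence the first integrand equals
\[
Fv_t^*gv_t+F_t(v^*gv)_t+(\det g_t)\,v^*gv .
\]
The last two terms integrate to zero. The second claim follows from $F_t=F\tr K$ and $2\det g_t=F((\tr K)^2-\tr K^2)$, where $K=g^{-1}g_t$.
\end{proof}

Note that $q_g$ is linear in $g$. The same computation for diagonal matrices shows that if $f>0$ on $[0,1]$ and $\{f,\ell\}=0$, then
\begin{equation}\label{diag}
\tri{\ga,\ga,\ell}=\int_0^1\ell f^2\big((\ga/f)_t\big)^2dt\qquad(\ga\in V).
\end{equation}

\subsection{Ruled surfaces}
Choose a linear coordinate $z$ on the universal cover of $E$ such that $x=z+\bar z$ maps the lattice onto $2\pi\mathbb Z$. Put $\om_E=i\,dz\wedge d\bar z$ and $k=2\pi\deg\mathcal L/\int_E\om_E$. Then $S=k^{-1}\log|\zeta|^2$ satisfies $\ddb S=\om_E$. For a function $\phi(t,S,x)$, the form $\om=\om_E+\ddb\phi$ has the matrix $\left(\begin{smallmatrix}\la&b\\ b&p\end{smallmatrix}\right)$ in the coframe $(\p S,dz)$, where
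\[
y=\phi_S,\qquad \la=\phi_{SS},\qquad b=\phi_{Sx},\qquad p=1+\phi_S+\phi_{xx}.
\]
The geodesic equation becomes $\cN(\phi)=0$, with
\begin{equation}\label{N}
\cN(\phi)=\{\la,p\}-\{b,b\}=\p_S\big(\{y,1+\phi_{xx}\}+\tfrac12\{y,y\}\big)-\tfrac12\p_x^2\{y,y\}.
\end{equation}
Since $p_S=\la+b_x$ and $b_S=\la_x$, the linearization is
\begin{equation}\label{L}
\begin{split}
L\psi&=\{\psi_{SS},p\}-2\{\psi_{Sx},b\}+\{\psi_S+\psi_{xx},\la\}\\
&=\p_S\big(\{\psi_S,p\}-\{\psi_x,b\}\big)+\p_x\big(\{\psi_x,\la\}-\{\psi_S,b\}\big).
\end{split}
\end{equation}
On $V$-valued functions, the quadratic form of $-L$ is
\[
Q(\psi)=\int\big(\tri{\psi_S,\psi_S,p}-2\tri{\psi_S,\psi_x,b}+\tri{\psi_x,\psi_x,\la}\big)\,dS\,dx .
\]

\subsection{Uniqueness}
\begin{prop}\label{uniq}
Let $\om(t)=\om_E+\ddb\phi(t)=\om_0+\ddb\Phi(t)$ join two K\"ahler metrics on $X$. Suppose that it satisfies Theorem \ref{main}(1), and that $\Phi$ and $p$ are bounded near $D$ as $H^1(0,1)$-valued functions. Then any geodesic $\om'(t)=\om_0+\ddb\Phi'(t)$ with bounded Laplacian and the same end points equals $\om(t)$. No symmetry of $\om'$ is assumed.
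\end{prop}
\begin{proof}
Normalize $\Phi'$ so that $\Phi'_t\in L^2(0,1;H^2(X))$ and $u=\Phi-\Phi'$ vanishes at $t=0,1$. The form $\Omega=\om+\om'$ satisfies $(\Omega\wedge\ddb u)_{tt}=\Omega_t\wedge\ddb u_t$. Let $\chi(S)$ vanish near $D$ and equal $1$ for $S\ge0$. Multiply by $\chi^2u$ and integrate by parts. This is allowed because $\Omega$ and $\Omega_t$ are closed, and on the support of $\chi$ the function $u(t)$ is bounded in $W^{2,q}$ for all $q<\infty$. We get
\[
\int_Xq_\Omega(\p(\chi u))=\int_Xq_\Omega(u\,\p\chi)=C\int\chi'(S)^2\tri{u,u,p+p'}\,dS\,d\mu .
\]
Here $p'$ is the $dz\wedge d\bar z$ coefficient of $\om'$, and $\mu$ is the invariant measure on the unit circle bundle.

By the last claim of Lemma \ref{ident}, $(\om'^2/\om_0^2)^{1/2}$ is concave in $t$, so it is bounded away from zero. Multiplying that identity by $\rho$ and integrating gives $\int\rho\,|\om'_t|^2dt\le C$ almost everywhere on $X$. As $u(t)^2\le\rho|u|^2$, it follows that $|\tri{u,u,p+p'}|\le C|u|^2$. The integral $\int|u|^2d\mu$ is bounded for $S\le0$, by the embedding $H^2\subset L^\infty$ on the fibres.

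Now let $\chi\to1$ with $\int\chi'^2dS\to0$. Since $q_\om$ and $q_{\om'}$ are nonnegative, $q_\om(\p u)=0$ almost everywhere. By \eqref{q}, $\p u=0$.
\end{proof}

\begin{prop}\label{prod}
Let $(Y,\om_Y)$ be a flat complex torus. A smooth geodesic on $X\times Y$ from $\om_0+\om_Y$ to $\om_1+\om_Y$ is the sum of $\om_Y$ and a smooth geodesic on $X$.
\end{prop}
\begin{proof}
Let $\psi$ be the derivative of the potential along a translation of $Y$. It vanishes at $t=0,1$ and solves the linearization of \eqref{geo},
\[
(\ddb\psi_t\wedge\om^{n-1})_t+\ddb\psi\wedge B=0,
\]
where $B=(n-1)\om_{tt}\wedge\om^{n-2}+\binom{n-1}2\om_t^2\wedge\om^{n-3}$ is closed. At a point, represent $\om$ by a matrix $g$, and $\om^{n-1}$ and $B$ by the dual matrices $G=(\det g)g^{-1}$ and $B$. Multiplying by $\psi$ and integrating, we see that the integral of $\xi_t^*G\xi_t-\xi^*B\xi$ vanishes for $\xi=\p\psi$.

At each point, \eqref{geo} is invariant under $g\mapsto A^*gA$ for constant matrices $A$. Differentiating in $A$ gives $(Gg_t)_t+Bg=0$. With $\xi=gv$, an integration by parts then yields
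\[
\int_0^1(\xi_t^*G\xi_t-\xi^*B\xi)\,dt=\int_0^1(\det g)\,v_t^*gv_t\,dt .
\]
So $\p\psi=0$, and $\psi=0$ because it has mean zero on $Y$. The potential is therefore pulled back from $X$, and \eqref{geo} reduces to the equation on $X$.
\end{proof}

\section{Singular solutions near the negative section}
The main result of this section is Corollary \ref{local}, which solves $\cN(\phi)=0$ on $S\le0$.

\subsection{The model}
Put $j(f)=2f(\frac12)-2f(\frac16)$, so that $j(1)=0$ and $j(\sin\pi t)=1$.

\begin{lem}\label{model}
For large $N\in2\pi\mathbb N$ there is a number $c_N$, with $c_N\to\sqrt2\,\pi$, such that the following holds. Let $\phi_*=-c_NN^{-1}\sin(x+Nt)$ and $p_*=1+\phi_{*xx}$. For every $x$ there is $\La=\La_*\in W$, positive on $(0,1)$, with $\{\La,p_*\}=0$ and $j(\La/p_*)=1$. As $N\to\infty$ we have, in $C^\infty(\T)$,
\begin{equation}\label{lim}
\begin{aligned}
\tri{\La,\La,\La}&\to6\pi,&\tri{\La,\La,\La_x}&\to0,\\
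\tri{\La,\La_x,\La_x}&\to\tfrac{4\pi}3,\qquad&\tri{\La,\La,\La_{xx}}&\to-\tfrac{8\pi}3 .
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Let $p=1+cN^{-1}\sin(x+Nt)$. For $f=p\La$, the equation $\{\La,p\}=0$ reads
\[
(f_t/p)_t+p_t^2p^{-3}f=0 .
\]
As $N\to\infty$, $p\to1$ uniformly and $p_t^2\to c^2/2$ weakly. So the solution with $f(0)=0$, $f_t(0)=\pi$ converges in $C^1$ to a multiple of $\sin(ct/\sqrt2)$, uniformly in $x$. Its $x$-derivatives are bounded in $C^1$, and so they tend to zero by interpolation. Choose $c=c_N\to\sqrt2\,\pi$ so that $f(1)=0$ when $x=0$.

Let $\mathsf M$ be the transfer matrix of $(f,f_t/p)$ over one period $2\pi/N$, for $x=0$. The transfer matrix over $[0,1]$ is a power of $\mathsf M$, so it has the form $c'\mathsf M+c''I$. Its upper right entry vanishes and that of $\mathsf M$ does not. Hence it is scalar. A change of $x$ is a translation in $t$, so $f(1)=0$ for every $x$. Since $f$ is $C^1$-close to $\sin\pi t$, it is positive on $(0,1)$.

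After normalizing we have, with all $x$-derivatives,
\[
\La=\sin\pi t+o(1),\qquad \La_t=\pi\cos\pi t-\sqrt2\,\pi\cos(x+Nt)\sin\pi t+o(1).
\]
Now \eqref{lim} follows from $\int_0^1\sin\pi t\,dt=\frac2\pi$ and $\int_0^1\sin^3\pi t\,dt=\frac4{3\pi}$.
\end{proof}

For a scalar function $U(S,x)$, the pairing $(\cN(\phi_*+U\La_*),\La_*)$ is a quadratic differential expression in $U$. By \eqref{lim}, its coefficients converge to those of
\begin{equation}\label{scalar}
6\pi\Big(U_{SS}\big(U_S+U_{xx}-\tfrac49U\big)-U_{Sx}^2-\tfrac29U_S^2\Big).
\end{equation}
For $U=e^{\beta S}A(x)$ we write this pairing as $e^{2\beta S}K(\beta,A)$. The limit of $K(\beta,A)$ is $6\pi\beta^2A^2\big(\beta-\frac23+(\log A)_{xx}\big)$. It vanishes at $(\frac23,1)$, and its derivative there is onto. So for large $N$ there is a zero $(\beta,A_*)$ of $K$, close to $(\frac23,1)$, at which the derivative is onto. The operator $\p_AK$ has index zero and kills $A_*$, by homogeneity. Hence
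\begin{equation}\label{transv}
\p_\beta K\notin\operatorname{range}\p_AK\qquad\text{at }(\beta,A_*).
\end{equation}
We fix $N$ so large that all comparisons with \eqref{scalar} below are valid.

For $p$ near $p_*$ in $H^2(0,1)$, let $\mu(p)$ be the first Dirichlet eigenvalue of the Sturm--Liouville operator $\{\cdot,p\}$. Let $\La(p)$ be the eigenfunction with $j(\La/p)=1$. Both are smooth in $p$, and $\dot\mu=\tri{\La,\La,\dot p}/(\La,\La)$. Put
\[
\mathcal M=\{\phi_D\in\phi_*+C^\infty(\T,W)\text{ near }\phi_*\ :\ \mu(1+\phi_{Dxx})\equiv0\}.
\]
Write $\phi_D=\phi_*+\chi+m(x)\La_*$ with $\chi|_{t=1/2}=0$. The condition $\mu\equiv0$ is a second order equation for $m$ on $\T$. Its linearization is close to a multiple of the invertible operator $m''-\frac49m$. So $\chi$ is a smooth tame chart for $\mathcal M$, and the tangent space is $\{\psi_D:\tri{\La,\La,\psi_{Dxx}}=0\}$. For $\phi_D\in\mathcal M$ we write $p_D=1+\phi_{Dxx}$ and $\La=\La(p_D)$.

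We use a coordinate $\tau\le0$. Fix a cutoff $\vartheta(\tau)$ equal to $1$ for $\tau\le-2$ and to $0$ for $\tau\ge-1$. For small $a\in\R$ and $\delta>0$ put
\[
J=1+a\vartheta,\qquad S=\beta^{-1}\int_0^\tau J,\qquad \e=\delta e^\tau .
\]
The parameter $a$ lets the cone angle vary. Let $\cC^i$ be the space of functions $f_\infty(x)+e^{\tau/2}f'(\tau,x)$ with $f_\infty$ and $f'$ bounded in $C^{i,1/2}$. We look for solutions
\begin{equation}\label{ans}
\phi=\phi_D+\e A\La+\e^2v+\Sigma(S),\qquad \phi_D\in\mathcal M,\quad A\in\cC^2(\R),\quad v\in\cC^2(W).
\end{equation}
Here either $\Sigma=0$, or $\Sigma=\log(1+e^{kS-\sqrt k})$ with $k$ large in terms of $\delta$. Put $\si=\Sigma'$. Then $\si/\e^2$ and $\si'/\e^2$ tend to zero in $\cC^0$ faster than any power of $k$.

Since $\{\La,p_D\}=0$, the map
\[
\cF(\phi_D,A,v,a)=J\e^{-2}\cN(\phi)\in\cC^0(L^2)
\]
is smooth and tame, uniformly in $\delta$. The range of $\{\cdot,p_*\}$ is the orthogonal complement of $\La_*$, and $K(\beta,A_*)=0$. So we can choose $v_*(x)\in W$ cancelling the term of order $\e^2$ in $\cN$. Then $\cF(u_*)=O(\delta)$ at $u_*=(\phi_*,A_*,v_*,0)$.

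Let $\mathcal U$ be the ball of radius $\nu$ about $u_*$, in a norm of large fixed order. For the rest of this section the unknown lies in $\mathcal U$, both $\nu$ and $\delta$ are small, and the constants do not depend on $\delta$ unless we say so. When $\Sigma=0$, the functions $\la$, $b$ and $p-p_D$ take values in $W$, and
\begin{equation}\label{sizes}
\begin{gathered}
\la=\la_0\La+O(\e^2),\qquad \la_0=(\e A)_{SS}\asymp\e,\qquad b,\ p-p_D=O(\e),\\
\tri{b,b,p_D}\gtrsim\e^2,\qquad \cN(\phi)=O((\nu+\delta)\e^2).
\end{gathered}
\end{equation}
The lower bound holds because $\tri{f,f,p_D}\asymp\dist(f,\R\La)^2$ on $V$, and because $\La_x\notin\R\La$ by \eqref{lim}.

\subsection{The second variation}
The form $Q$ degenerates when $\psi_S$ is parallel to $\La$ and when $\psi_x$ is close to a multiple of $p_D$. To measure this, put
\[
|\ga|_*^2=\int_0^1(\rho\ga_t^2+\ga^2)\,dt,\qquad [\ga]^2=\int_0^1\rho\big((\ga/p_D)_t\big)^2dt,
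\]
\[
\|\psi\|^2=\int\dist(\psi_S,\R\La)^2+\e\big(|\psi|^2+|\psi_S|^2+[\psi_x]^2\big)+\e^2|\psi_x|_*^2+\si'|\psi_x|^2 .
\]
Integrals without a stated measure are taken with respect to $dS\,dx$. For $h\in W$ let
\[
B_h(\ga,\ga')=\int_0^1(h\ga_t\ga'_t-h_{tt}\ga\ga')\,dt .
\]
This equals $\tri{\ga,\ga',h}$ when $\ga\in V$. Since $|h(t)|\lesssim\rho\|h\|_W$ and $|\cdot|_*$ controls the $L^4$ norm,
\begin{equation}\label{B}
|B_h(\ga,\ga')|\lesssim\|h\|_W|\ga|_*|\ga'|_*,\qquad B_h(p_D,\ga)=(\{p_D,h\},\ga).
\end{equation}

\begin{lem}\label{coer}
We have $Q(\psi)\gtrsim\|\psi\|^2$ for $V$-valued $\psi$ with compact support in $\tau<0$.
\end{lem}
\begin{proof}
The term $\Sigma$ adds $\int\si|\psi_S|^2+\si'|\psi_x|^2$ to $Q$, so we may assume $\Sigma=0$. Write $\psi=m\La+\chi$ with $m$ scalar and $\tri{\chi,\La,\La}=0$. As $\chi$ vanishes at $\tau=0$,
\begin{equation}\label{poin}
\int\e|\chi|^2\lesssim\delta\int|\chi_S|^2 .
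\end{equation}

\emph{The term $Q(m\La)$.} By \eqref{lim}, its integrand divided by $\e$ is a small perturbation of $\frac{4\pi}3\big((m_S-\frac23m)^2+2m_x^2\big)$. Also $\int e^\tau(m_\tau-m)^2d\tau=\int e^\tau(m_\tau^2+2m^2)\,d\tau$. Therefore
\begin{equation}\label{Qm}
Q(m\La)\gtrsim\int\e(m^2+|\nabla m|^2).
\end{equation}

\emph{The term $Q(\chi)$.} First, $\tri{\chi_S,\chi_S,p}\ge c|\chi_S|^2$. Next, \eqref{sizes} and \eqref{B} give $B_\la(p_D,\cdot)=O(\e^2)$ and
\[
B_\la(p_D,p_D)=(\cN,p_D)+\tri{b,b,p_D}-B_\la(p_D,p-p_D)\ge c\e^2 .
\]
Fix a small $t_0>0$ and put $\kappa(\ga)=\ga(t_0)/p_D(t_0)$. Then $|\ga-\kappa(\ga)p_D|_*\le C_{t_0}[\ga]$. By \eqref{diag}, $B_\La(\ga,\ga)\asymp[\ga]^2$. Since $\la=\la_0\La+O(\e^2)$ and $B_\La(p_D,\cdot)=0$, we obtain
\[
B_\la(\ga,\ga)\ge c\e[\ga]^2+c\e^2\kappa(\ga)^2 .
\]
Here $c$ does not depend on $t_0$, provided $\delta$ is small in terms of $t_0$.

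For the mixed term write $\chi=e\,p_D+\tilde\chi$ with $e=\kappa(\chi)$, and let $\ell=B_b(p_D,\cdot)$. We have $\kappa(\chi_x)=e_x+O(|\chi|)$ and $|\tilde\chi_x|_*\lesssim[\chi_x]+|\chi|$. Thus
\[
B_b(\chi_S,\chi_x)=e_xe_S\,\ell(p_D)+e_x\,\ell(\tilde\chi_S)+O\big(\e|\chi_S|([\chi_x]+|\chi|)\big).
\]
Since $\chi_S\in V$, we have $|e_S|\le C\sqrt{t_0}\,|\chi_S|$. We choose $t_0$ so that the first term is absorbed by $c|\chi_S|^2+c\e^2e_x^2$. For the second term, integration by parts gives
\[
\int e_x\,\ell(\tilde\chi_S)=\int e_S\big(\ell(\tilde\chi)\big)_x+e\big(\ell_S(\tilde\chi)\big)_x .
\]
As $b_S=\la_x=O(\e)$, this is at most $C\int\e(|\chi_S|+|\chi|)([\chi_x]+|\chi|)$ in absolute value. By \eqref{poin} it is absorbed for small $\delta$, and so is the third term. Hence
\begin{equation}\label{Qchi}
Q(\chi)\gtrsim\int|\chi_S|^2+\e[\chi_x]^2+\e^2|\chi_x|_*^2 .
\end{equation}

\emph{The cross terms.} We claim that they are bounded by
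\[
C\int\e(|m|+|\nabla m|)(|\chi|+|\chi_S|+\e|\chi_x|_*).
\]
This is clear for the terms containing $\chi_S$, because $\tri{\La,\cdot,p}=O(\e)$. In the term $m_S\ell'(\chi_x)$, where $\ell'=\tri{\La,\cdot,b}$, we use $\int m_S(\ell'(\chi))_x=\int m_x(\ell'(\chi))_S$. In $m\tri{\La_x,\chi_x,\la}$ we integrate by parts in $x$. In $m_x\tri{\La,\chi_x,\la}$ we use $\la=\la_0\La+O(\e^2)$ and $\tri{\La,\La,\chi_x}=-2\tri{\La,\La_x,\chi}$. This proves the claim. By \eqref{poin}, the cross terms are at most $C\sqrt\delta$ times the sum of the right sides of \eqref{Qm} and \eqref{Qchi}. That sum dominates $\|\psi\|^2$.
\end{proof}

\begin{lem}\label{comm}
There is a smooth family $T(x)$ of automorphisms of $V$ such that, in the unknown $\hat\psi=T^{-1}\psi$, the norm $\|\psi\|$ is equivalent to a translation invariant one, and the forms obtained from $Q$ by differentiating its coefficients any number of times in $x$ are bounded for this norm, as is $Q$ itself.
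\end{lem}
\begin{proof}
Let $Tf=p_D\big(f+j(f)(\La/p_D-\sin\pi t)\big)$. Then $T(\sin\pi t)=\La$ and $T1=p_D$. So $\|\psi\|$ is equivalent to the same norm of $\hat\psi$, with $\La$ and $p_D$ replaced by $\sin\pi t$ and $1$. This norm controls the following components, with the indicated weights:
\begin{itemize}
\item the part of $\hat\psi_S$ in $\ker j$, with weight $1$;
\item its part along $\sin\pi t$, and $\hat\psi$ itself, with weight $\e^{1/2}$;
\item the mean in $t$ of $\hat\psi_x$, with weight $\e$;
\item the rest of $\hat\psi_x$, in the norm $|\cdot|_*$, with weight $\e^{1/2}$.
\end{itemize}
The terms coming from $\Sigma$ are clearly bounded. For the others we have, with all $x$-derivatives,
\[
\tri{\La,\cdot,p},\ B_b,\ B_\la=O(\e),\qquad B_b(\La,p_D)=0,\qquad B_\la(p_D,\cdot)=O(\e^2).
\]
So the coefficient coupling any two components is bounded by the product of their weights.
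\end{proof}

By the Lax--Milgram theorem, $L\psi=f$ has a unique \emph{energy solution} in the completion of the functions of Lemma \ref{coer}, for every $f$ in the dual space. By Lemma \ref{comm} and difference quotients, all $x$-derivatives of $\hat\psi$ obey tame estimates in the energy norm.

\subsection{The linearized equation}
Let $f_a=\p_a\cF$. Along a tangent vector with $\dot a=0$, the derivative of $\cF$ is $J\e^{-2}L\psi$, where $\psi$ is the variation of \eqref{ans}.

\begin{prop}\label{tail}
There is a tame linear functional $\mathsf c$ on $\cC^0(L^2)$ with the following properties. If $\mathsf c(f)=0$, then the energy solution of $JL\psi=\e^2f$ is the variation of \eqref{ans} along a tangent vector with $\dot a=0$, which depends tamely on $f$. Moreover $|\mathsf c(f_a)|\gtrsim1$. All bounds are uniform in $\delta$.
\end{prop}
\begin{proof}
Let $f=O(1)$. Write $\psi=m\La+\chi$, this time with $j(\chi/p_D)=0$. We have $L=\{\p_S^2\,\cdot\,,p_D\}+\e L_1$, where $L_1$ has order two in $(\tau,x)$ and coefficients bounded in $\cC^0$. With $\cE m=(L_1(m\La),\La)$, the equation gives
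\begin{align}
\cE m&=-(L_1\chi,\La)+\e(f,\La)/J,\label{em}\\
\{\chi_{SS},p_D\}&=-\e L_1\psi+\e^2f/J.\label{echi}
\end{align}
Linearizing \eqref{scalar} shows that $\cE$ is close to a constant multiple of
\[
\p_\tau^2+\p_\tau-2+\tfrac92\p_x^2 .
\]
The exponents of this operator are $1$ and $-2$ on the zeroth Fourier mode. On every other mode one exponent is larger than $2$ and the other is smaller than $-3$. Fourier series and Schauder estimates give the following facts for the model operator, and they pass to $\cE$ by a Neumann series.
\begin{itemize}
\item[(a)] On functions vanishing at $\tau=0$, the operator $\cE$ is an isomorphism from $\cC^2$ to $\cC^0$, and from $e^{-\tau/2}C^{2,1/2}$ to $e^{-\tau/2}C^{0,1/2}$.
\item[(b)] The map $(\dot A,c)\mapsto(\e^{-1}\cE(\e\dot A)+c,\ \dot A|_{\tau=0})$ is an isomorphism from $\cC^2\times\R$ to $\cC^0\times C^{2,1/2}(\T)$.
\end{itemize}

\emph{Step 1: the limit at $D$.} In this step the norm in $t$ is that of $V$. The energy estimate gives $\|\psi\|\lesssim\delta^{3/2}$. So $e^{\tau/2}\psi$ and $e^{\tau/2}\psi_\tau$ are $O(\delta)$ in $L^2$, with all $x$-derivatives. For small $\delta$, the system \eqref{em}--\eqref{echi} can be solved for $\psi_{\tau\tau}$. Doing so twice, we get $\psi=O(\delta e^{-\tau/2})$ in $C^{2,1/2}$.

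Now \eqref{echi} gives $\chi_{SS}=O(\delta^2e^{\tau/2})$. Since $\chi_S\in L^2$ and $\chi|_{\tau=0}=0$, it follows that $\chi=O(\delta^2)$ in $\cC^2$. Then $m=O(\delta)$ in $\cC^2$, by \eqref{em} and (a). Let $\psi_D$ be the limit of $\psi$ as $\tau\to-\infty$. The limit of \eqref{em} is $\tri{\La,\La,\psi_{Dxx}}=0$.

\emph{Step 2: regularity in $t$.} For each $t$ consider the scalar operator
\[
\cD(t)\xi=\p_S(p\xi_S-b\xi_x)+\p_x(\la\xi_x-b\xi_S),\qquad \xi|_{\tau=0}=0 .
\]
Pointwise in $t$ we have $p\asymp1$, $\la\asymp\e\rho+\si'$ and $|b|\lesssim\e\rho$, and the $x$-derivatives obey the same upper bounds. So the form of $-\cD(t)$ is equivalent to $\int\xi_S^2+(\e\rho+\si')\xi_x^2$, and commuting with $\p_x$ is harmless. Thus $\cD(t)^{-1}$ is tame, uniformly in $t$, from the dual of the norm $(\int\xi_S^2)^{1/2}$ to that norm. The coefficients are Lipschitz in $t$, and $b_t$, $\la_t$ are $O(\e)$. By the resolvent identity, $\cD(t)^{-1}$ is Lipschitz in $t$, with a loss of $x$-derivatives.

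Expanding the brackets gives $-L\psi=(\cD\psi_t)_t+\cD_{tt}\psi$. By Step 1, both $\cD\psi_t$ and its $t$-derivative are $O(\delta e^{\tau/2})$ in $L^2(0,1)$. Applying $\cD(t)^{-1}$, we find that $\psi_S=O(\delta)$ in $L^2$ as a $W$-valued function, with all $x$-derivatives. We can now repeat Step 1 with $W$ in place of $V$. In particular $\psi_D$ is tangent to $\mathcal M$.

\emph{Step 3: the next terms.} Let $\dot\La$ be the variation of $\La$ along $\psi_D$, so that $\{\dot\La,p_D\}+\{\La,\psi_{Dxx}\}=0$. Put
\[
\psi'=\psi-\psi_D-\e A\dot\La=m'\La+\chi'.
\]
Then $\psi'=O(\delta e^{\tau/2})$ and $JL\psi'=\e^2f'$, where $f'=f+O(\delta)$ in $\cC^0$. Equation \eqref{echi} for $\psi'$ gives $\chi'=O(\delta^2e^{3\tau/2})$. Hence \eqref{em} reads $\cE m'=\e g$, where $g$ is bounded in $\cC^0$ and has the same limit as $(f',\La)/J$. By (b), there are unique $\dot A$ and $c$ with
\begin{equation}\label{defc}
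\e^{-1}\cE(\e\dot A)+c=g,\qquad \dot A|_{\tau=0}=\delta^{-1}m'|_{\tau=0}.
\end{equation}
We define $\mathsf c(f)=c$. If $c=0$, then $m'=\e\dot A$ by the uniqueness in (a), and \eqref{echi} gives $\chi'=\e^2\dot v$ with $\dot v$ bounded in $\cC^2(W)$. The required tangent vector is $(\psi_D,\dot A,\dot v,0)$.

\emph{Step 4.} For $f=f_a$, the limit of \eqref{defc} as $\tau\to-\infty$ is
\[
\p_AK(\dot A_\infty)+c=-\beta\,\p_\beta K+O(\nu+\delta),
\]
with the derivatives taken at $(\beta,A_*)$. By \eqref{transv}, $|c|\gtrsim1$.
\end{proof}

\begin{rmk}\label{bdry}
Taking $\dot a=\mathsf c(f)/\mathsf c(f_a)$ and replacing $f$ by $f-\dot af_a$, we get a right inverse of $\cF'$ that is tame uniformly in $\delta$. For fixed $\delta$ we can also prescribe $\psi|_{\tau=0}=\dot h\in C^\infty(\T,W)$, by subtracting $(1-\vartheta)\dot h$. This gives a functional $\mathsf c(f,\dot h)$ and a tame right inverse for the derivative of $(\cF,\phi|_{\tau=0})$. Step 1 and the bound on $\mathsf c(f,\dot h)$ use only the $V$-valued norms of $\dot h$.
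\end{rmk}

\begin{cor}\label{local}
Let $\Sigma=0$ and fix a small $\delta$. For every $h$ in a nonempty open subset of $\phi_*+C^\infty(\T,W)$, there is a solution \eqref{ans} of $\cN(\phi)=0$ with $\phi|_{S=0}=h$, lying within $\nu/2$ of $u_*$. It satisfies $\tri{f,f,p}\gtrsim\e|f|^2$ for $f\in V$.
\end{cor}
\begin{proof}
Since $\cF(u_*)=O(\delta)$, Theorem \ref{NM} gives a zero of $\cF$ within $\nu/4$ of $u_*$. Apply the theorem again, near this zero, to $(\cF,\phi|_{\tau=0}-h)$. The last claim follows from $\tri{\La,\La,p}\gtrsim\e$, which was used in \eqref{Qm}, and from $p-p_D=O(\e)$.
\end{proof}

\section{The global geodesic}
From now on $\delta$ is fixed. Constants may depend on $\delta$ and on the choices made in the next lemma, but not on $k$.

\subsection{The end points}
Let $\bar\eta(s)=e^s/(1+e^s)$. Given positive functions $\eta_0(s,x)$ and $\eta_1(s,x)$, put
\begin{equation}\label{eta}
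\eta=\big((1-t)\eta_0^{3/2}+t\,\eta_1^{3/2}\big)^{2/3}.
\end{equation}
By \eqref{32}, $\{\eta,\eta\}=0$, and so $\{\eta_s,\eta\}=0$. The next lemma is an approximation argument of Runge type.

\begin{lem}\label{runge}
There are $h$ in the open set of Corollary \ref{local} and smooth functions $\eta_0,\eta_1$, with $\p_s\eta_i>0$, equal to $\bar\eta(s)$ for $s\le0$ and to $\bar\eta(s-s_0(x))$ for large $s$, such that
\begin{equation}\label{match}
\p_x^2\Big(h_{tt}+\int_\R\eta_{tt}\,ds\Big)=0 .
\end{equation}
\end{lem}
\begin{proof}
Choose distinct smooth functions $e_0(r)$ and $e_1(r)$ with positive derivatives, equal to $\bar\eta(r)$ outside $(0,1)$. Define $e(t,r)$ as in \eqref{eta}. With $c=(e_1/e_0)^{3/2}-1$,
\[
e_{tt}=-\tfrac29c^2e_0(1+ct)^{-4/3}.
\]
As $r$ varies, $c$ covers an interval. Suppose $g\in L^2(0,1)$ is orthogonal to all these functions. Then the analytic function $c\mapsto\int g\,(1+ct)^{-4/3}dt$ vanishes, so all moments of $g$ vanish. Hence the integrals $\int e_{tt}u\,dr$, with $u\in C_c^\infty(0,1)$, are dense in $L^2(0,1)$.

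Using trigonometric polynomials in $x$, we find $h$ in our open set and a smooth $u(r,x)$, compactly supported in $0<r<1$, with $h_{tt}=-\int e_{tt}u\,dr$. Take $u_0\in C_c^\infty(0,1)$ with $1+u_0+u>0$. Define $\eta_i(s,x)=e_i(r)$, where $s=r+\int_0^r(u_0+u)\,dr$. Then $h_{tt}+\int\eta_{tt}\,ds=\int e_{tt}(1+u_0)\,dr$ does not depend on $x$.
\end{proof}

Put $s=kS-\sqrt k$ and
\[
\phi_i=h(i,x)+\int_{-\infty}^s\eta_i\,ds,\qquad \om_i=\om_E+\ddb\phi_i\qquad(i=0,1).
\]
For large $k$ these are smooth K\"ahler metrics on $X$. Indeed, for $s\le0$ we have $\phi_i=\phi_*(i,x)+\log(1+e^s)$, where $e^s$ is a multiple of $|\zeta|^2$ and $p_*>0$. For $s\ge0$,
\[
\la p-b^2=k^2\big((k\eta_i+O(1))\,\p_s\eta_i-(\p_x\eta_i)^2\big)>0 .
\]
Near the section at infinity, $\phi_i-s$ is the sum of $\log(1+e^{s_0(x)-s})$ and a function of $x$, so $\om_i$ extends smoothly and positively. The difference $\phi_1-\phi_0$ is smooth on $X$.

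\subsection{An approximate solution}
Let $\phi^\circ$ be the solution of Corollary \ref{local} with boundary value $h$. Let $y^\circ,\la^\circ,b^\circ,p^\circ$ be the values of its $y,\la,b,p$ at $S=0$. The following profile connects $\phi^\circ$ to \eqref{eta}.

\begin{lem}\label{kink}
There is a smooth family $Y(\varsigma)\in C^\infty(\T,H^2)$, $\varsigma\ge0$, with $Y(0)=0$, $Y-\varsigma\in W$ and $\{Y',p^\circ+Y\}=0$, where $Y'=\p_\varsigma Y$. It satisfies $Y-\varsigma=O(1)$, $Y'-1=O((1+\varsigma)^{-1})$, $Y'\gtrsim1$, and for $f\in V$
\[
\tri{f,f,p^\circ+Y}\gtrsim(1+\varsigma)|f|^2,\qquad \tri{f,f,Y'}\gtrsim|f|^2 .
\]
\end{lem}
\begin{proof}
Suppose $\Pi\in H^2$ is positive and $\tri{\cdot,\cdot,\Pi}$ is positive definite on $V$. Then $\{\ell,\Pi\}=0$ has a unique solution $\ell(\Pi)$ equal to $1$ at $t=0,1$. Testing with its negative part gives $\ell\ge0$, and $\ell>0$ by uniqueness for the Cauchy problem in $t$.

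Solve $\Pi'=\ell(\Pi)$ with $\Pi(0)=p^\circ$, and put $Y=\Pi-p^\circ$. By \eqref{diag}, both $\Pi$ and $\tri{\cdot,\cdot,\Pi}$ increase with $\varsigma$. Also $\{\Pi,\Pi\}=\{p^\circ,p^\circ\}$, so \eqref{32} bounds $\Pi$ in $H^2$ on bounded intervals. Thus the solution exists for all $\varsigma\ge0$.

Formula \eqref{32} also shows that $\Pi/\varsigma\to1$ in $H^2$. The function $\Pi/\varsigma$ solves $\{\Pi/\varsigma,\Pi/\varsigma\}=\varsigma^{-2}\{p^\circ,p^\circ\}$ with boundary values $1+p^\circ/\varsigma$. By the implicit function theorem it is smooth in $(1/\varsigma,x)$ up to $1/\varsigma=0$. This gives the estimates for large $\varsigma$. For bounded $\varsigma$ they follow from compactness and \eqref{diag}.
\end{proof}

Take $\Sigma=\log(1+e^s)$, so that $\si=k\bar\eta(s)$. Define $S_1$ by $\si(S_1)=1$; then $0<S_1\le k^{-1/2}$. On $S\ge0$ we use the weights
\[
P=1+\si,\qquad w=\si'+\mathbf 1_{[0,S_1]},\qquad \varsigma=\si-\si(0),\qquad \theta=\varsigma/\varsigma(\infty).
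\]
From $\si'=k\si(1-\si/k)$ we get
\begin{equation}\label{wts}
\begin{gathered}
\si(1-\theta)\asymp\si'/k,\qquad P(1-\theta)\lesssim w,\\
\int_0^\infty(1-\theta)\,dS\lesssim k^{-1/2},\qquad\int_0^SP(1-\theta)\,dS\lesssim\min(1,k^{-1/2}P).
\end{gathered}
\end{equation}
Our approximate solution $\phi^{\rm ap}$ is $\phi^\circ+\Sigma$ for $S\le0$. We extend it continuously to $S\ge0$ by
\[
\phi^{\rm ap}_S=k\eta+Z,\qquad Z=(1-\theta)\big(y^\circ+\min(S,S_1)\la^\circ+Y(\varsigma)-\varsigma\big).
\]
It is $C^{1,1}$ in $S$, and it equals $\phi_i$ at $t=i$.

We perturb it as follows. On $S\le0$ we vary the parameters in \eqref{ans}. Let $h_0$ and $h_1$ be the resulting changes of $\phi$ and $\phi_S$ at $S=0$. On $S\ge0$ we put
\[
\phi=\phi^{\rm ap}+h_0+h_1\int_0^S(1-\theta)\,dS+\xi .
\]
Here $\xi$ is $W$-valued, $\xi(0)=\xi_S(0)=\xi_S(\infty)=0$, and the norm of $\xi$ is the $L^\infty$ norm of $\xi_{SS}/w$. A variation $\psi$ of norm $O(1)$ then satisfies, on $S\ge0$,
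\begin{equation}\label{var}
\psi=O(1),\qquad \psi_S=O(P(1-\theta)),\qquad \psi_{SS}=O(w).
\end{equation}
Let $\cG=J\cN(\phi)$, with $J=1$ on $S\ge0$. For a function $f$ on the whole cylinder put
\[
I(f)=\frac1k\Big(\frac1\beta\int_{-\infty}^0f\,d\tau+\int_0^\infty f\,dS\Big).
\]
Integrating \eqref{N}, and using $y(\infty)=k$, we find
\begin{equation}\label{I}
I(\cG)=-\p_x^2\Big(\phi_{tt}(\infty)+\frac1{2k}\int_\R\{y,y\}\,dS\Big).
\end{equation}
The target space of $\cG$ consists of the $L^2(0,1)$-valued functions $f$ with $\int_\T I(f)\,dx=0$. Its norm is the sum of the $\cC^0$ norm of $f/\e^2$ on $\tau\le0$, the $L^\infty$ norm of $f/(wP)$ on $S\ge0$, and the $L^\infty$ norm of $I(f)$.

\begin{lem}\label{err}
At $\phi^{\rm ap}$ we have $\cG=O(k^{-1/2})$. Near $\phi^{\rm ap}$, the map $\cG$ and its first two derivatives are tame uniformly in $k$.
\end{lem}
\begin{proof}
On $S\le0$ the only error comes from $\Sigma$. On $S\ge0$ we have $b=O(P(1-\theta))$, and
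\begin{equation}\label{ap}
\begin{aligned}
p&=p^\circ+Y+O(k^{-1/2}P),&\la&=\si'Y'+\mathbf 1_{[0,S_1]}\la^\circ+O(k^{-1/2}w)&&(\si\le\sqrt k),\\
p&=k\eta+O(k^{-1/2}P),&\la&=k^2\eta_s+O(k^{-1/2}w)&&(\si\ge\sqrt k).
\end{aligned}
\end{equation}
Recall that $\{Y',p^\circ+Y\}=0$ and $\{\eta_s,\eta\}=0$. For $S\ge S_1$ it follows that $\{\la,p\}=O(k^{-1/2}wP)$, while $\{b,b\}=O(wP/k)$ by \eqref{wts}. For $S\le S_1$ we also use $\{\la^\circ,p^\circ\}=\{b^\circ,b^\circ\}$, $Y=O(\si)$, $b=b^\circ+O(\si+k^{-1/2})$ and $\si\lesssim w/k$. So $\cN=O(k^{-1/2}wP)$ on $S\ge0$.

Next, $\{y,y\}=2k\{\eta,Z\}+\{Z,Z\}$ has integral $O(1)$ over $S\ge0$, and $\phi_{tt}(\infty)=h_{tt}+\int\eta_{tt}\,ds+O(k^{-1/2})$. Hence $I(\cG)=O(k^{-1/2})$, by \eqref{match} and \eqref{I}. Uniform tameness follows from \eqref{wts}, \eqref{var} and \eqref{I}, since $\cN$ is quadratic.
\end{proof}

We work in a ball of small radius $\nu_1$ about $\phi^{\rm ap}$, with $\nu_1$ independent of $k$, and we take $k$ large. There \eqref{ap} holds with $\nu_1$ in place of $k^{-1/2}$, and the error in $\la$ lies in $W$. On $[0,S_1]$ we have $b=b^\circ+O(\si+\nu_1)$ in $W$. Apply Lemma \ref{kink}, and apply \eqref{diag} to the pair $\eta,\eta_s$. We obtain on $S\ge0$
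\begin{equation}\label{pos}
\begin{gathered}
p\asymp P,\qquad\la\asymp\si'+\rho\mathbf 1_{[0,S_1]},\qquad b^2\le\tfrac12\la p,\\
\tri{f,f,p}\gtrsim P|f|^2,\qquad \tri{f,f,\la}\gtrsim\si'|f|^2\ \text{ if }S\ge S' .
\end{gathered}
\end{equation}
Here $S'\in(0,S_1)$ is defined by $\si'(S')=\sqrt k$. In particular the inverse of $\{\cdot,p\}$ is $O(1/P)$, both from $L^2$ to $W$ and from $H^{-1}$ to $V$.

\subsection{The linearized equation}
We first invert $\cG'$ approximately with uniform bounds, and then exactly with a loss of a power of $k$.

\begin{lem}\label{R0}
There is an operator $R_0$ with $\cG'R_0=1-k^{-1/2}\mathsf E$, where $R_0$ and $\mathsf E$ are tame uniformly in $k$.
\end{lem}
\begin{proof}
Let $f=O(1)$ in the target space. On $S\ge0$ write $L=L_0+L'$, where
\[
L_0\psi=\p_S\{\psi_S,p\}+\{\la,\psi_{xx}\},\qquad L'\psi=-\{\psi_S,b_x\}-2\{\psi_{Sx},b\}.
\]
Call a function \emph{negligible} if it is $O(k^{-1/2}wP)$. We define three variations. Each satisfies \eqref{var}, by \eqref{wts}, \eqref{pos} and $p_S=O(w)$.

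Let $\psi^1$ vanish on $S\le0$ and satisfy
\[
\{\psi^1_S,p\}=\int_0^Sf\,dS-\theta^2\int_0^\infty f\,dS .
\]
Since $I(f)=O(1)$, the last integral is $O(k)$, and the right side is $O(P^2(1-\theta))$. Also $k(\theta^2)'\lesssim wP/k$ and $\psi^1=O(k^{-1/2}P)$. So $L_0\psi^1-f$ is negligible.

Next solve $-\dot h_{ttxx}=I(f)-I(L\psi^1)$ with $\dot h\in C^\infty(\T,W)$. This is possible because the right side has mean zero in $x$. On $S\le0$, Remark \ref{bdry} solves the linearized equation exactly, with right side $f$ and boundary value $\dot h$. Let $\dot h_1$ be the $S$-derivative of this solution at $S=0$. Extend the solution to $S\ge0$ by a function $\psi^2$ with $\psi^2(0)=\dot h$ and
\[
\{\psi^2_S,p\}=(1-\theta^2)\big(\{\dot h_1,p(0)\}-\{y-y(0),\dot h_{xx}\}\big).
\]
Then $\psi^2_S=O(1-\theta)$ and $\psi^2=\dot h+O(k^{-1/2})$, and $L_0\psi^2$ is negligible. By \eqref{I}, this variation contributes $-\dot h_{ttxx}+O(k^{-1/2})$ to $I$.

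Finally let $f^3=-L'(\psi^1+\psi^2)$, which is $O(P^2(1-\theta)^2)$. Define $\psi^3$ like $\psi^1$, with $f^3$ in place of $f$. Then $L_0\psi^3-f^3$ is negligible. By \eqref{wts} we have the better bound $\psi^3_S=O(k^{-1/2}P(1-\theta))$. So $L'\psi^3$ is negligible and $I(L\psi^3)=O(k^{-1/2})$. We let $R_0f$ be the sum of the three variations.
\end{proof}

\begin{lem}\label{R1}
There are a number $d$ and a right inverse $R_1$ of $\cG'$ such that $k^{-d}R_1$ is tame uniformly in $k$.
\end{lem}
\begin{proof}
On the whole cylinder put $Q_+(\psi)=Q(\psi)+k\big|\int_\T\psi(S_1,x)\,dx\big|^2$ and
\[
\|\psi\|_+^2=\|\psi|_{S\le0}\|^2+\int_{S\ge0}P|\psi_S|^2+\si'\big(|\psi|^2+|\psi_x|^2\big)+\mathbf 1_{[0,S_1]}|\psi_x|_*^2 .
\]

\emph{Step 1: $Q_+(\psi)\gtrsim\|\psi\|_+^2$ for compactly supported $\psi$.} Define $S''$ by $\si(S'')=\nu_1$. Suppose first that $\psi$ is supported in $S<S''$. Extend $A$ and $v$ to $S\le S''$ by their Taylor polynomials of degree two at $0$. Since $S''\to0$, the proof of Lemma \ref{coer} applies to this extension, with $\Sigma=0$. On $[0,S'']$ the actual $p$ and $b$ differ from the extended ones by $O(\nu_1)$, and the actual $\la$ differs by $\si'Y'+O(\nu_1w)$. The errors in $b$ and $\la$ lie in $W$. By \eqref{B} and Lemma \ref{kink}, for small $\nu_1$,
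\[
Q(\psi)\gtrsim\|\psi|_{S\le0}\|^2+\int_{S\ge0}|\psi_S|^2+\si'|\psi_x|^2+|\psi_x|_*^2 .
\]
If instead $\psi$ is supported in $S\ge S'$, then $\|b\|_{H^2}^2\lesssim k^{-1/2}P\si'$ there, and \eqref{pos} gives $Q(\psi)\gtrsim\int P|\psi_S|^2+\si'|\psi_x|^2$.

The ratio $(S_1-S')/(S_1-S'')$ tends to infinity with $k$. So there are logarithmic cutoffs $\chi_1,\chi_2$, supported in these two regions, with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|\le o(1)/(S_1-S)$. We have the localization formula
\[
Q(\psi)=Q(\chi_1\psi)+Q(\chi_2\psi)-\int(\chi_1'^2+\chi_2'^2)\tri{\psi,\psi,p}.
\]
Since $S_1-S''\ge1/k$, Hardy's inequality bounds the last term by
\[
o(1)\Big(\int_{0\le S\le S_1}|\psi_S|^2+k\int_\T|\psi(S_1)|^2dx\Big).
\]
Also $\int_{S_1}^\infty\si'(S)\big(\int_{S_1}^SP^{-1}\big)dS\lesssim1$ and $\int_0^{S_1}\si'\,dS\le1$. Therefore
\[
\int_{S\ge0}\si'|\psi-\psi(S_1)|^2\lesssim\int_{S\ge0}P|\psi_S|^2 .
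\]
The total mass of $\si'$ is comparable to $k$. With the Poincar\'e inequality on $\T$, we conclude that
\[
k\int_\T|\psi(S_1)|^2dx+\int_{S\ge0}\si'|\psi|^2\lesssim\int_{S\ge0}\big(P|\psi_S|^2+\si'|\psi_x|^2\big)+k\Big|\int_\T\psi(S_1)\,dx\Big|^2 .
\]
These inequalities prove Step 1. They also give
\begin{equation}\label{trace}
\int_\T|\psi(0)|^2dx\lesssim k^{-1/2}\|\psi\|_+^2 .
\end{equation}

\emph{Step 2: the energy solution.} On $S\ge0$ the form $Q_+$ and its $x$-derivatives are bounded for $\|\cdot\|_+$. This remains true in the unknown $T^{-1}\psi$, because the norm controls $\int w|\psi|^2$. So Lemma \ref{comm} holds on the whole cylinder. For $f$ in the target space, the Lax--Milgram theorem gives $\psi$ with $Q_+(\psi,\cdot)=-\int(f/J,\cdot)$, with tame bounds $O(k^C)$. Here and below $C$ does not depend on the number of derivatives. The energy space contains the functions of $t$ alone. Testing with them, and using $\int_\T I(f)\,dx=0$, we get $\int_\T\psi(S_1)\,dx=0$. Hence $JL\psi=f$.

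On $S\le0$, Step 1 of Proposition \ref{tail} applies, by Remark \ref{bdry}. On $S\ge0$, formula \eqref{L} gives
\[
\p_S\big(\{\psi_S,p\}-\{\psi_x,b\}\big)=f-\p_x\big(\{\psi_x,\la\}-\{\psi_S,b\}\big).
\]
Here $\psi_S\in L^2$, the function $\psi$ grows at most like $\sqrt S$, and $f,\la,b$ decay like $1-\theta$. Integrating from $+\infty$ shows first that $\psi$ is bounded, and then that \eqref{var} holds in $V$, up to a factor $k^C$.

Now repeat Step 2 of Proposition \ref{tail} on the whole cylinder. The scalar form of $-\cD(t)$, with the same extra term at $S_1$, is coercive by the first line of \eqref{pos}. Its coefficients and their $x$-derivatives obey the corresponding upper bounds, and they are Lipschitz in $t$ with constants $O(P)$ for $p$ and $O(w)$ for $\la$ and $b$. We obtain the $L^2$ bounds, and then all the preceding bounds, with $W$ in place of $V$.

\emph{Step 3.} Put $\mathsf c_+(f)=\mathsf c(f/\e^2,\psi(0))$, which is $O(k^C)$. If it vanishes, then $\psi$ is an admissible variation, by Proposition \ref{tail}. The function $\p_a\cG=\e^2f_a$ is supported in $\tau\le-1$, so its energy solution is $O(1)$ in $\|\cdot\|_+$. By \eqref{trace} and Remark \ref{bdry},
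\[
\mathsf c_+(\p_a\cG)=\mathsf c(f_a)+O(k^{-1/4}),
\]
which is bounded away from zero. We define $R_1f$ by taking $\dot a=\mathsf c_+(f)/\mathsf c_+(\p_a\cG)$, together with the energy solution for $f-\dot a\,\p_a\cG$.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $m\ge2d$. The operator
\[
R_0\sum_{i<m}k^{-i/2}\mathsf E^i+k^{-m/2}R_1\mathsf E^m
\]
is a right inverse of $\cG'$, and it is tame uniformly in $k$. By Lemma \ref{err} and Theorem \ref{NM}, for all large $k$ there is a solution $\phi$ of $\cN(\phi)=0$ in our ball. It equals $\phi_i$ at $t=i$.

The function $\Phi=\phi-\phi_0$ extends continuously to $[0,1]\times X$. The form $\om(t)=\om_0+\ddb\Phi(t)$ is positive off the two sections. Its potential is bounded, so it extends to a closed positive current with no mass on them. For $S\ge0$, \eqref{pos} shows that $\om(t)$ is uniformly equivalent to $\om_0$, up to the section at infinity. The velocity $\om_t$ is bounded there, since $H^2(0,1)\subset C^1$. For $S\le0$ we have
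\[
p\asymp1,\qquad\la\asymp\e\rho+\si',\qquad|b|\lesssim\e\rho ,
\]
and the $t$-derivatives of these coefficients are bounded. This proves (1).

Near $D$, the function $\e$ is a constant multiple of $|\zeta|^{2\alpha}$, where $\alpha=\beta/((1+a)k)$. Also
\[
\ddb|\zeta|^{2\alpha}=|\zeta|^{2\alpha}\big(\alpha^2k^2\,i\p S\wedge\bar\p S+\alpha k\,\om_E\big).
\]
So the last estimates give the equivalence in (2). The expansion in (2) is \eqref{ans}, with $c$ a positive multiple of $A_\infty\La$.

By \eqref{ans}, Proposition \ref{uniq} applies. A geodesic with bounded Laplacian from $\om_0$ to $\om_1$ would therefore equal $\om(t)$, which is unbounded near $D$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
Take $X\times E^{n-2}$, with the metrics of Theorem \ref{main} on the first factor and a flat metric on the second. By Proposition \ref{prod}, a smooth geodesic between the two product metrics would give a smooth geodesic on $X$ from $\om_0$ to $\om_1$. This contradicts Theorem \ref{main}(3).
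\end{proof}

\begin{rmk}
The construction uses a curve of very negative self-intersection. We do not know whether Dirichlet geodesics between smooth metrics are always smooth on a surface without negative curves.
\end{rmk}

\end{document}
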